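\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{defi}[thm]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Coloring disks and pseudo-disks with three colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keszegh proved that the intersection hypergraph of two families of pseudo-disks is $4$-colorable, and asked whether $3$ colors suffice for the large hyperedges. The answer is known to be negative for coloring points with respect to disks. We settle the dual case, in which the regions are colored with respect to points. For disks of arbitrary radii we improve $4$ to the optimal $3$: there is a constant $m$ such that every finite family of disks has a $3$-coloring in which each point covered at least $m$ times is covered by two colors. The same holds for homothets of any strictly convex body and of any convex polygon, and, with $m=5$, for pseudo-disks with a common point. For general pseudo-disks we show that $4$ colors are needed for every $m$, which disproves a conjecture of Keszegh and P\'alv\"olgyi.
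\end{abstract}

\section{Introduction}

Many hypergraphs defined by planar regions are $4$-colorable because of an underlying planar graph. In cover-decomposability problems only the large hyperedges matter, and one asks whether fewer colors are then enough; see the survey \cite{survey}. We answer this question for coloring disks and pseudo-disks with respect to points. The answers for the two families are different.

We begin with the definitions.

\begin{defi}
A family of closed Jordan regions is a family of \textbf{pseudo-disks} if any two of their boundaries have at most two common points. It is \textbf{stabbed} if some point belongs to all of its members.
\end{defi}

\begin{defi}
The \textbf{intersection hypergraph} $\I(\B,\F)$ of a finite family $\B$ with respect to (wrt.) a family $\F$ has vertex set $\B$, and each $F\in\F$ defines the hyperedge $\{B\in\B: B\cap F\ne\emptyset\}$. Keeping only the hyperedges of size at least $m$ gives $\I_m(\B,\F)$. A coloring is \textbf{proper} if no hyperedge of size at least $2$ is monochromatic.
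\end{defi}

We write $P$ for the set of all points of the plane. As there are only finitely many hyperedges, $\F$ can always be replaced by a finite subfamily. As usual, pseudo-disks are taken in general position: any two boundaries in $\B\cup\F$ meet in finitely many points and cross at each of them, and no three boundaries are concurrent. For homothets of a convex body wrt.\ points this is no restriction. Indeed, we can choose one point for each hyperedge, enlarge the homothets by small generic amounts, and replace the points by tiny disks. The homothets then form a family of pseudo-disks.

Our starting point is the following theorem of Keszegh.

\begin{thm}[\cite{keszegh}]\label{thm:four}
If $\B$ and $\F$ are families of pseudo-disks and $\B$ is finite, then $\I(\B,\F)$ has a proper $4$-coloring.
\end{thm}

It was extended to non-piercing regions by Raman and Ray \cite{RR}, and to surfaces by Raman and Singh \cite{RS}. The bound $4$ is attained by hyperedges of size $2$, and Keszegh \cite{keszegh} asked whether it drops to $3$ for $\I_m(\B,\F)$ when $m$ is a large constant. The question has two basic cases, according to whether $\B$ or $\F$ consists of points. Dam\'asdi and P\'alv\"olgyi settled the first one.

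\begin{thm}[\cite{DP4}]\label{thm:primal}
For every $m$ there are a finite point set $S$ and a family $\F$ of disks such that $\I_m(S,\F)$ has no proper $3$-coloring.
\end{thm}

We deal with the second case.

\subsection{Results related to disks and homothets}

Two colors do not suffice for $\I_m(\B,P)$, however large $m$ is. This was shown by Pach and P\'alv\"olgyi \cite{PP} for unit disks, and by Kov\'acs \cite{kovacs} for homothets of any convex polygon with at least four sides. Whether three colors suffice for disks is a question that goes back to \cite{halfplanes} and is listed as open in \cite{dualabab}. The closest earlier result is the following theorem of Dam\'asdi and P\'alv\"olgyi on translates, which we state in its dual form.

\begin{thm}[\cite{DP3}]\label{thm:translates}
For every planar convex body $C$ there is an $m=m(C)$ such that $\I_m(\B,P)$ has a proper $3$-coloring for every finite family $\B$ of translates of $C$.
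\end{thm}

Our main result allows copies of arbitrary sizes.

\begin{thm}\label{thm:main}
Let $C$ be a strictly convex body, such as a disk, or a convex polygon. There is an $m=m(C)$ such that $\I_m(\B,P)$ has a proper $3$-coloring for every finite family $\B$ of positive homothets of $C$.
\end{thm}

By the lower bounds above, $3$ is optimal for disks and for all convex polygons except triangles. For intersection hypergraphs of disks we obtain the following. By Theorem \ref{thm:primal}, it becomes false if congruence is required of $\B$ instead of $\F$.

\begin{corollary}\label{cor:congruent}
There is a constant $m$ such that $\I_m(\B,\F)$ has a proper $3$-coloring whenever $\B$ is a finite family of arbitrary disks and $\F$ is a family of congruent disks.
\end{corollary}

Our method also gives Theorem \ref{thm:translates} with a small constant that does not depend on $C$.

\begin{corollary}\label{cor:65}
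Theorem \ref{thm:translates} holds with $m=65$ for every planar convex body.
\end{corollary}

\subsection{Results related to pseudo-disks}

Keszegh and P\'alv\"olgyi \cite{proper} conjectured that the conclusion of Theorem \ref{thm:main} holds for every family of pseudo-disks. We disprove this. Thus Theorem \ref{thm:four} is optimal for large hyperedges in both basic cases.

\begin{thm}\label{thm:counter}
For every $m$ there is a finite family $\B$ of pseudo-disks such that in every $3$-coloring of $\B$ some point lies in exactly $m$ members, all of the same color.
\end{thm}

Still, for arbitrary $\B$ and $\F$, three colors take care of all large hyperedges that reach the outer face. This is our main tool.

\begin{defi}
Let $\B$ and $\F$ be finite, and let $\Omega$ be the unbounded component of the complement of the union of $\B\cup\F$. A member of $\B$ is \textbf{outer} if it meets $\partial\Omega$.
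\end{defi}

By general position, every outer member contributes an arc to $\partial\Omega$. When we color wrt.\ points, $\F$ plays no role in this definition.

\begin{thm}\label{thm:outer}
If $\B$ and $\F$ are finite families of pseudo-disks, then $\B$ has a $3$-coloring in which no hyperedge of $\I_5(\B,\F)$ that contains an outer member is monochromatic.
\end{thm}

\begin{corollary}\label{cor:stabbed}
If $\B$ is a finite stabbed family of pseudo-disks, then $\I_5(\B,P)$ has a proper $3$-coloring.
\end{corollary}

Stabbed pseudo-disks wrt.\ points define exactly the dual-ABAB-free hypergraphs \cite{AKP}. Keszegh and P\'alv\"olgyi \cite{dualabab} proved that these may need $3$ colors for every $m$, and asked whether the right number for large $m$ is $3$ or $4$. Corollary \ref{cor:stabbed} answers this question.

Section \ref{sec:outer} contains the proof of Theorem \ref{thm:outer}, and Section \ref{sec:cons} the proofs of the corollaries. Theorem \ref{thm:main} is proved in Section \ref{sec:homothets} and Theorem \ref{thm:counter} in Section \ref{sec:counter}. Section \ref{sec:discussion} lists what remains open.

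\section{Coloring pseudo-disks wrt.\ pseudo-disks near the outer face}\label{sec:outer}

We use the following theorem of Raman and Ray, stated here only for pseudo-disks.

\begin{thm}[\cite{RR}]\label{thm:support}
If $\B$ and $\F$ are finite families of pseudo-disks, then there is a planar graph on $\B$ in which every hyperedge of $\I(\B,\F)$ induces a connected subgraph.
\end{thm}

In particular, the hyperedges of size $2$ form a planar graph, as was first shown in \cite{keszegh}.

Let $E$ be the set of outer members of $\B$. Draw a star in $\Omega$ with one arm ending on the boundary of each $u\in E$, and let $\omega$ be a thin neighborhood of this star. Then $\B^+=\B\cup\{\omega\}$ is a family of pseudo-disks, and $\omega$ meets no member of $\F$. Form $\F^+$ by adding to $\F$ a tiny disk inside $\omega\cap u$ for each $u\in E$. The hyperedges of $\I(\B^+,\F^+)$ are those of $\I(\B,\F)$ together with the pairs $\{\omega,u\}$, $u\in E$.

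The next lemma compares vertices by the hyperedges that contain them. Domination orders of this kind also appear in \cite{DP3}.

\begin{lemma}\label{lem:triangle}
Let $a,b,c\in E$ have three different colors, and let $W\subseteq\B\setminus E$. For $y\in\{a,b,c\}$, call a hyperedge $e$ of $\I(\B,\F)$ a $y$-edge if $e\cap\{a,b,c\}=\{y\}$. Then $W$ can be colored with these three colors so that a monochromatic $a$-edge contains no member of $W$, and a monochromatic $b$-edge or $c$-edge contains at most one.
\end{lemma}

\begin{proof}
Let $T$ be a minimal subset of $W$ that meets every $a$-edge meeting $W$. By minimality, each $z\in T$ lies in an $a$-edge that contains no other member of $T$. Order $T$ by inclusion of the sets of $b$-edges containing its members, breaking ties between equal sets by a fixed linear order. Call this partial order $\prec_b$. A $b$-edge that contains $z$ also contains every $z'\succ_b z$. Define $\prec_c$ in the same way.

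Any two members $z,z'$ of $T$ are comparable in at least one of the two orders. Otherwise, for each $y\in\{a,b,c\}$, some $y$-edge contains $z$ but not $z'$, and another contains $z'$ but not $z$. The hyperedges of size $2$ of $\I(\{a,b,c,\omega,z,z'\},\F^+)$ then contain a $K_{3,3}$ with parts $\{a,b,c\}$ and $\{\omega,z,z'\}$, contrary to Theorem \ref{thm:support}.

For $S\subseteq T$, let $M_b(S)$ and $M_c(S)$ be the sets of maximal elements of $S$ in the two orders. We have just shown that $|M_b(S)\cap M_c(S)|\le1$. Put $Z=M_b(T)\cap M_c(T)$. One of the sets
\[
M_b(T\setminus Z)\cap M_c(T),\qquad M_c(T\setminus Z)\cap M_b(T)
\]
is empty. Indeed, both lie in $M_b(T\setminus Z)\cap M_c(T\setminus Z)$. If both were nonempty, they would consist of the same element, and this element would belong to $Z$, which is impossible. By symmetry, assume that the first set is empty.

Give $W\setminus T$ the color of $a$, give $M_b(T\setminus Z)$ the color of $c$, and give the rest of $T$ the color of $b$. An $a$-edge that meets $W$ meets $T$, so it is not monochromatic. A monochromatic $b$-edge or $c$-edge avoids $W\setminus T$. A $c$-edge that meets $T$ meets $M_c(T)$, whose members have the color of $b$. A $b$-edge that meets $T\setminus Z$ meets $M_b(T\setminus Z)$, whose members have the color of $c$. Since $|Z|\le1$, the lemma follows.
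\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
If $|E|\le2$, give each outer member its own color and give the third color to all other members. Assume now that $|E|\ge3$.

Apply Theorem \ref{thm:support} to $\B^+$ and $\F^+$, and delete the edges between $\omega$ and $\B\setminus E$. In the resulting plane graph $G$ the neighborhood of $\omega$ is $E$, and every hyperedge of $\I(\B,\F)$ is connected. Let $u_1,\dots,u_n$ be the cyclic order of $E$ around $\omega$. Join each $u_i$ to $u_{i+1}$ by a new arc that closely follows the path $u_i\omega u_{i+1}$. These arcs form a cycle, and we may regard $G-\omega$ as drawn in the disk bounded by it. Let $O$ be the outerplanar graph formed by this cycle and the edges of $G$ joining nonconsecutive vertices of it. Each component of $G-\omega-E$ lies in one inner face of $O$, and its neighbors are vertices of that face.

\smallskip\noindent\emph{Coloring the outer members.}
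Give $u_1$ and $u_2$ different colors. Process the inner faces of $O$ along its dual tree, starting with the face that contains $u_1u_2$. When a face is reached, the two ends of one edge $ab$, its \emph{base}, are already colored. Its other vertices are \emph{new} and form a path $v_1\dots v_k$, with $v_1$ adjacent to $a$ and $v_k$ adjacent to $b$.

If $k=1$ and the colors of $a$ and $b$ differ, give $v_1$ the third color and call the face a \emph{rainbow triangle}. In every other case, choose two colors that include those of $a$ and $b$. Color the path with them so that $v_1$ differs from $a$, $v_k$ differs from $b$, and at most one edge $v_iv_{i+1}$ is monochromatic. Every monochromatic component of $O$ is then a single vertex or an edge whose ends were new in the same face. Order $E$ by the time of coloring, breaking ties arbitrarily.

\smallskip\noindent\emph{Coloring the other members.}
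If a face is not a rainbow triangle, give all vertices inside it the color missing from its boundary. Inside a rainbow triangle use Lemma \ref{lem:triangle}, with the oldest vertex of the triangle as $a$.

\smallskip\noindent\emph{Counting.}
Let $e$ be a monochromatic hyperedge that meets $E$. Suppose that $e$ has a vertex inside some face. Being connected, $e$ also contains a vertex of that face. Hence the face is a rainbow triangle, and $e$ contains exactly one of its three vertices. By Lemma \ref{lem:triangle}, this vertex is not the oldest one, and $e$ has only one vertex inside the triangle. It also follows that a path in $G[e]$ between two outer members cannot leave $E$. So $e\cap E$ is connected in $O$, and $|e\cap E|\le2$.

Let $u$ be a vertex of a rainbow triangle other than its oldest vertex. Then either $u$ is new in this triangle, or the base of the triangle joins $u$ to an older vertex. There are at most two edges from $u$ to older vertices, since (except for $u_1u_2$) they lie on the face in which $u$ is new. Each edge is the base of at most one face. So there are at most three such triangles for $u$, and if $e\cap E=\{u\}$, then $|e|\le1+3$.

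If $u$ lies on a monochromatic edge of $O$, then the face in which $u$ is new is not a rainbow triangle, and the monochromatic edge is not the base of one. So there is at most one such triangle for $u$. Hence if $|e\cap E|=2$, then $|e|\le2+2$.
\end{proof}

\section{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary \ref{cor:stabbed}]
By Theorem \ref{thm:outer}, it is enough to show that the union $U$ of the outer members is the union of all members. Since $\partial\Omega\subseteq U$, the set $\Omega$ is the unbounded component of the complement of $U$. By Borsuk's separation criterion, a point $p\notin U$ lies in this component if the complex function $z-p$ has a continuous logarithm on $U$.

Let $o$ be a common point of the members, and fix a value of $\log(o-p)$. It extends continuously to each outer member, as these are simply connected. Any two extensions agree, because the intersection of two pseudo-disks is connected and contains $o$. Hence every $p\notin U$ lies in $\Omega$.
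\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:65}]
Write $D(c,r)$ for the closed disk with center $c$ and radius $r$. By John's theorem we may assume that $D(0,1)\subseteq C\subseteq D(0,2)$. Partition the plane into a grid of half-open squares of side $\sqrt2$. The translates $C+t$ with $t$ in a given square all contain its center, so we can color them by Corollary \ref{cor:stabbed}. If $p\in C+t$, then $t\in D(p,2)$, and this disk meets at most $16$ squares. So among any $65$ translates containing $p$, five belong to the same square.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:congruent}]
Increase the radius of every member of $\B$ by the common radius of the members of $\F$, and replace each member of $\F$ by its center. The hypergraph does not change, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Coloring homothets wrt.\ points}\label{sec:homothets}

In this section we prove Theorem \ref{thm:main}. Assume that $D(0,1)\subseteq C\subseteq D(0,\kappa)$, and write each member of $\B$ as $v=c_v+r_vC$. The \emph{position} of a point $q$ relative to $v$ is $\pi_v(q)=(q-c_v)/r_v$.

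We make three reductions. First, we may assume that \emph{no member contains another}. Indeed, once the maximal members are colored, we can give every other member a color different from that of a maximal member containing it. Second, we may split $\B$ into a bounded number of \emph{classes} and color each class separately, since a point in many members lies in many members of one class. Third, given a small $\varepsilon>0$, we may assume that each class is divided into \emph{groups}, where each group $X$ has a center $c_X$ and a \emph{scale} $s_X$ such that:
\begin{itemize}
\item every $v\in X$ satisfies $|c_v-c_X|\le\varepsilon s_X$ and $s_X\le r_v\le(1+\varepsilon)s_X$;
\item for two groups of a class, either the ratio of their scales is at least $2/\varepsilon$, or they have the same scale $s$ and their centers are at least $10\kappa s$ apart.
\end{itemize}
To achieve this, assign to $v$ the integer $i$ with $(1+\varepsilon)^i\le r_v<(1+\varepsilon)^{i+1}$, and the cell $(j,l)$ that contains $c_v$ in the square grid of side $\varepsilon(1+\varepsilon)^i$. The triple $(i,j,l)$ determines the group, and its residues modulo a large constant determine the class.

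Every member of $X$ contains $D(c_X,s_X/2)$ and is contained in $D(c_X,2\kappa s_X)$. So groups are stabbed, and intersecting members of a class that have the same scale are in the same group. Corollary \ref{cor:stabbed} handles each group on its own. The difficulty is to handle, with the same coloring, the points covered at many different scales.

Fix a finite set $N\subset C$ such that every point of $C$ is within distance $\varepsilon$ of $N$. The following observation is used for both kinds of bodies.

\begin{obs}\label{obs:mid}
Let $r_w\ge2r_v$ and $q\in w$, and let $q'$ be any point. If $C$ contains the disk of radius $|\pi_v(q)-\pi_w(q)|$ around the midpoint of $\pi_v(q)$ and $\pi_v(q')$, then $q'\in w$.
\end{obs}

\begin{proof}
Put $d=\pi_v(q')-\pi_v(q)$. Both $\pi_w(q)$ and $\pi_w(q)+d/2$ lie in $C$, and $\pi_w(q')=\pi_w(q)+(r_v/r_w)d$ lies between them.
\end{proof}

\subsection{Strictly convex bodies}

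Let $C$ be strictly convex. We will split $\B$ into subfamilies that are covered by their own outer members, in such a way that every deeply covered point lies in five members of one subfamily.

By compactness, for every $\sigma>0$ there is a $\delta=\delta(\sigma)\in(0,\sigma)$ with the following property. If two points are within distance $\delta$ of $C$ and at least $\sigma$ apart, then $C$ contains the disk of radius $\delta$ around their midpoint. Observation \ref{obs:mid} now gives the next statement.

\begin{obs}\label{obs:strict}
Let $r_w\ge2r_v$, $q\in w$ and $|\pi_v(q)-\pi_w(q)|\le\delta(\sigma)$. Then every point $q'\notin w$ with $\dist(q',v)\le\delta(\sigma)r_v$ lies in $D(q,\sigma r_v)$.
\end{obs}

Set $\eta=\delta(1/40)/10$ and $\varepsilon=\delta(\eta)/(10\kappa)$. Thus $\eta<1/400$ and $\kappa\varepsilon<\eta/10$.

\begin{defi}
A member $u$ is a \textbf{satellite} of $v$ if $r_u\le\varepsilon r_v$ and $\dist(u,v)\le r_u$. The member $v$ is \textbf{narrow}, with label $b\in N$, if all its satellites lie in $D(c_v+r_vb,2\eta r_v)$.
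\end{defi}

\begin{lemma}\label{lem:narrow}
Let $p\in v\cap w$ and $r_w\ge2r_v$. If $\pi_v(p)$ and $\pi_w(p)$ are within distance $\varepsilon$ of the same $b\in N$, then $v$ is narrow.
\end{lemma}

\begin{proof}
A satellite $u$ of $v$ is not contained in $w$, so it has a point $q'\notin w$. We have $\dist(q',v)\le3\kappa\varepsilon r_v\le\delta(\eta)r_v$, and so $|q'-p|\le\eta r_v$ by Observation \ref{obs:strict}. Hence every point of $u$ is within distance $(\eta+3\kappa\varepsilon)r_v\le2\eta r_v$ of $c_v+r_vb$.
\end{proof}

Fix one label for each narrow member. Refine the classes, and their groups, so that in each class either no member is narrow or all members are narrow with the same label.

Consider a class with label $b$. For a group $X$ of this class put
\[
t_X=c_X+s_Xb,\qquad Z_X=D(t_X,3\eta s_X),\qquad Z_X^+=D(t_X,s_X/16).
\]
We say that $X$ is \emph{attached} to a group $Y$ of larger scale if some member of $Y$ meets $Z_X$.

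\begin{lemma}\label{lem:attach}
Let $s_X<s_Y$, $v\in X$ and $w\in Y$.
\begin{enumerate}
\item[(i)] If $w$ meets $v$ or $Z_X$, then $Z_Y$ contains $Z_X$ and all members of $X$.
\item[(ii)] If $w$ meets $Z_X$, then $v\setminus w\subseteq Z_X^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In both cases $v$ is a satellite of $w$, so $|c_v-(c_w+r_wb)|\le2\eta r_w$. Also $|c_w+r_wb-t_Y|\le2\kappa\varepsilon s_Y$ and $s_X\le\varepsilon s_Y/2$. Hence
\[
D(c_X,2\kappa s_X)\subseteq D\bigl(t_Y,(2\eta+5\kappa\varepsilon)s_Y\bigr)\subseteq Z_Y.
\]

(ii) Take $q\in w\cap Z_X$. By (i), $q\in Z_Y$. So both $\pi_v(q)$ and $\pi_w(q)$ are within distance $3\eta+3\kappa\varepsilon$ of $b$, and they differ by less than $10\eta=\delta(1/40)$. Observation \ref{obs:strict} gives $v\setminus w\subseteq D(q,r_v/40)\subseteq Z_X^+$.
\end{proof}

By (i), the groups to which $X$ is attached have different scales. If there are any, call the one of smallest scale the \emph{parent} of $X$. This makes the groups of the class a rooted forest. Suppose that $X$ has parent $Y$ and is also attached to $Y'\ne Y$. Then $Y$ is attached to $Y'$, because $Z_X\subseteq Z_Y$. By induction, every group to which $X$ is attached is an ancestor of $X$.

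\begin{lemma}\label{lem:tree}
Let $\B'$ consist of the members of all groups in one tree of the forest. Then every point covered by $\B'$ lies in an outer member of $\B'$.
\end{lemma}

\begin{proof}
We first note that a connected set covered by disks $Z_X^+$ of scale at most $s$ has diameter at most $s/4$. This follows by induction on the number of scales. If $s$ is the largest scale, then the components of the union of the smaller disks have diameter at most $\varepsilon s$, while the disks of scale $s$ are more than $s$ apart. So a component of the whole union contains at most one disk of scale $s$, and its diameter is at most $s/8+2\varepsilon s\le s/4$.

Let $R$ be the root of the tree, and normalize so that $c_R=0$ and $s_R=1$. Let $U$ be the union of $\B'$, and let $\Omega$ be the unbounded component of its complement. By Lemma \ref{lem:attach}, each member outside $R$ lies in $Z_R$ and meets a member of its parent group. So $U$ is connected, and by general position $\partial\Omega$ is a single closed curve.

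Let $p\in U$. Let $q_0$ be the last point of $U$ on a ray from $0$ through $p$. Then $q_0\in\partial\Omega$ and $p=(1-\tau)q_0$ for some $\tau\in[0,1]$. If $\tau=0$, any member containing $p$ is outer. If $q_0$ lies in a member of $R$, then this member is outer and contains $p$. We may therefore assume that $\tau>0$, $q_0\in Z_R$ and $|q_0|>1/2$.

The disk $D(q_0,\tau/4)$ misses the point $p\in U$, so it cannot contain all of $\partial\Omega$. Hence it contains an arc $\Gamma$ of $\partial\Omega$ that joins $q_0$ to its boundary. Choose a member $v$ of largest scale that meets $\Gamma$, and a point $q\in v\cap\Gamma$. Then $v$ is outer, and we show that $p\in v$. Let $X$ be the group of $v$, let $s=s_X$, and put
\[
z=q+\frac{s}{\tau}(p-q)=q-sq_0+\frac{s}{\tau}(q_0-q).
\]

If $X=R$, then $\tau\le s=1$ and $|z|=(1/\tau-1)|q_0-q|\le1/4$.

If $X\ne R$, apply Lemma \ref{lem:attach}(ii) at each point of $\Gamma$ to a member of largest scale containing that point. We find that $q\in Z_X^+$, and that $\Gamma$ is covered by disks $Z_Y^+$ of scale at most $s$. Since $\Gamma$ has diameter at least $\tau/4$, the first paragraph gives $\tau\le s$. Moreover,
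\[
|z-c_X|\le|q-t_X|+s|b-q_0|+\frac{s}{\tau}|q_0-q|\le\Bigl(\frac1{16}+3\eta+\frac14\Bigr)s<\frac s2.
\]

In both cases $z\in v$ and $\tau\le s$. So $p$ lies on the segment $qz$, which is contained in $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for strictly convex bodies]
In the classes of narrow members, color each tree by Theorem \ref{thm:outer}. In the other classes, color each group by Corollary \ref{cor:stabbed}. By Lemma \ref{lem:tree}, a point that lies in five members of one group or of one tree is covered by two colors.

Let $p$ lie in more than $4(|N|+6)$ members of a class, but in at most four members of each group. Then $p$ lies in members of more than $|N|+6$ different scales. By Lemma \ref{lem:narrow} one of them is narrow, and hence so is the whole class. Take six of them, from groups $X_1,\dots,X_6$ of decreasing scales. Lemma \ref{lem:attach}(i), applied with $X=X_6$, shows that $p\in Z_{X_i}$ for $i\le5$. Thus $X_2,\dots,X_5$ are attached to $X_1$, and $p$ lies in five members of one tree.
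\end{proof}

\subsection{Convex polygons}

We need two results of Keszegh and P\'alv\"olgyi.

\begin{thm}[\cite{octants}]\label{thm:oct}
There is a constant $m_0$ such that every finite family of homothets of a triangle has a $3$-coloring in which each point covered at least $m_0$ times is covered by all three colors.
\end{thm}

A hypergraph on an ordered set is \emph{ABA-free} if there are no hyperedges $e,f$ and vertices $x<y<z$ with $x,z\in e\setminus f$ and $y\in f\setminus e$. A vertex is \emph{unskippable} if it belongs to every hyperedge that has vertices on both sides of it.

\begin{lemma}[\cite{aba}]\label{lem:unskip}
Every nonempty hyperedge of a finite ABA-free hypergraph contains an unskippable vertex.
\end{lemma}

By Theorem \ref{thm:oct} we may assume that $C$ has $k\ge4$ vertices. Number them cyclically, and let side $j$ join the vertices $j$ and $j+1$ and have outer unit normal $n_j$. For a homothet $v$ put
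\[
h_j(v)=\max_{q\in v}\langle q,n_j\rangle,\qquad d_j(p,v)=h_j(v)-\langle p,n_j\rangle.
\]
Let $T_j(v)$ be the triangle spanned by the vertices $j-1,j,j+1$ of $v$. The constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $C$, and $\varepsilon$ is chosen small compared with them. We work within one class.

\begin{lemma}\label{lem:own}
Let $\A$ be a subfamily of a group in which each member has a point lying in no other member of $\A$. Then $\I_{7k}(\A,P)$ has a proper $2$-coloring.
\end{lemma}

\begin{proof}
The members of a group are nearly identical. So for each point $q$ in their union there is an index $j(q)$ such that $d_i(q,v)>0$ for all members $v$ and all $i\notin\{j(q)-1,j(q)\}$. Choose a private point for each member of $\A$, and split $\A$ into $k$ parts by the index of this point. It suffices to $2$-color each part wrt.\ the points lying in at least $7$ of its members.

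Consider, say, the part with index $1$. Because of the private points, it can be ordered so that $h_1$ strictly decreases and $h_k$ strictly increases. The points $q$ with $j(q)=1$ define intervals of this order. We claim that the other points define an ABA-free hypergraph.

Let $v<v'$. The sets $\{i:h_i(v)>h_i(v')\}$ and $\{i:h_i(v)<h_i(v')\}$ are cyclic intervals, since they are determined by which sides are visible from the (possibly infinite) center of the homothety between $v$ and $v'$. They contain $1$ and $k$, respectively, so they are an initial and a final segment of $1,\dots,k$. Now suppose that $v<v'<v''$, that $q$ lies in $v$ and $v''$ but not in $v'$, and that $q'$ lies in $v'$ but in neither $v$ nor $v''$. Choose $i,i',i''$ such that $d_i(q,v')$, $d_{i'}(q',v)$ and $d_{i''}(q',v'')$ are negative. Comparing $v$ with $v'$ gives $i<i'$, and comparing $v'$ with $v''$ gives $i''<i$. This is impossible when $j(q')\ne1$, as then $|i'-i''|\le1$. The claim follows.

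We finish with the hitting set argument of \cite{aba}. In the ABA-free hypergraph, keep only the inclusion-minimal ones among the hyperedges of size at least $7$. By Lemma \ref{lem:unskip}, there is a minimal set $S$ of unskippable vertices that meets all of them. Let $x<y<z$ be consecutive in $S$. Some hyperedge $e$ has $e\cap S=\{y\}$, and it lies strictly between $x$ and $z$. So there are at least $7$ vertices between $x$ and $z$. A hyperedge containing both $x$ and $z$ would properly contain $e$, by ABA-freeness. It follows that each hyperedge meets $S$ in at most two vertices.

After deleting $S$, all hyperedges have size at least $5$. The same argument gives a second hitting set $S'$, with at least $5$ vertices between the first and the last of any three of its elements. Color $S$ red, color $S'$ blue, and color the remaining vertices alternately. Among any six consecutive vertices at most four belong to $S\cup S'$, so the long intervals also contain both colors.
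\end{proof}

Next we choose one triangle in each member. For a covered point $p$, let $\rho(p)$ be the least $r_u$ among the members $u$ containing $p$. Since no member contains another,
\begin{equation}\label{eq:shallow}
\min_j d_j(p,w)\le2\kappa\rho(p)\quad\text{for every member $w$ containing $p$.}
\end{equation}
The closure of $w\setminus T_{j+1}(w)$ is a polygon that touches the line of side $j$ only at vertex $j$. Therefore
\begin{equation}\label{eq:corner}
\text{each $p\in w\setminus T_{j+1}(w)$ is within distance $O(d_j(p,w))$ of vertex $j$ of $w$.}
\end{equation}
Symmetrically, each $p\in w\setminus T_j(w)$ is within distance $O(d_j(p,w))$ of vertex $j+1$.

The \emph{type} of a point $p$ in a member $v\ni p$ consists of the set $\{j:p\in T_j(v)\}$ and a point of $N$ nearest to $\pi_v(p)$. A \emph{demand} of $v$ is a pair $(p,w)$ such that $w$ has larger scale than $v$, the point $p\in v\cap w$ has the same type in $v$ and in $w$, and $p$ also lies in a member of smaller scale than $v$. In particular, $\rho(p)\le\varepsilon r_v$.

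\begin{lemma}\label{lem:demand}
For each member $v$ one can choose $T(v)\in\{T_1(v),\dots,T_k(v)\}$ so that, for every demand $(p,w)$ of $v$ with $p\notin T(v)$:
\begin{enumerate}
\item[(i)] $p$ is within distance $O(\rho(p))$ of a vertex of $w$;
\item[(ii)] $p$ lies in a member $w'$ whose vertex nearest to $p$ is at distance $\Theta(r_v)$ from $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(p,w)$ and $(p',w')$ be demands of $v$, possibly equal. The smallest member containing $p'$ has a point $q'\notin w$, and $|q'-p'|\le2\kappa\varepsilon r_v$. By Observation \ref{obs:mid}, the midpoint of $\pi_v(p)$ and $\pi_v(p')$ is within distance $(2+\kappa)\varepsilon$ of $\partial C$. So the sets $\{j:d_j(p,v)\le6\kappa\varepsilon r_v\}$, taken over the demands of $v$, intersect pairwise. Each consists of one index or two consecutive indices. As $k\ge4$, they have a common element $j$.

Call a demand $(p,w)$ \emph{left} if $p\notin T_{j+1}(v)$, and \emph{right} if $p\notin T_j(v)$. By \eqref{eq:corner}, the positions $\pi_v(p)$ and $\pi_w(p)$ are within distance $O(\varepsilon)$ of vertex $j$ for a left demand, and of vertex $j+1$ for a right demand. If there are no left or right demands, take $T(v)=T_j(v)$. Otherwise choose among them a demand $(p',w')$ with $h_j(w')$ maximal. By symmetry assume that it is right, and take $T(v)=T_{j+1}(v)$.

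Since the types agree, $p'\notin T_j(w')$, and so $d_{j+1}(p',w')=O(d_j(p',w'))$. For $i\ne j,j+1$ we have $d_i(p',w')=\Theta(r_{w'})$. Hence \eqref{eq:shallow} gives $d_{j+1}(p',w')=O(\varepsilon r_v)$.

Now let $(p,w)$ be a left demand. Up to an error $O(\varepsilon r_v)$, the points $p$ and $p'$ are the ends of side $j$ of $v$. Therefore $d_{j+1}(p,w')=\Theta(r_v)$, and $d_i(p,w')=\Theta(r_{w'})$ for $i\ne j,j+1$, all of these being positive. By the choice of $w'$ we also have $d_j(p,w')\ge d_j(p,w)\ge0$. So $p\in w'$, and \eqref{eq:shallow} yields
\[
d_j(p,w)\le d_j(p,w')\le2\kappa\rho(p).
\]
These estimates for $w'$ prove (ii). Since $p\notin T_{j+1}(w)$, statement (i) follows from \eqref{eq:corner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for polygons]
Call a point \emph{rich} if it lies in $T(v)$ for at least $km_0$ members $v$, and put $L=21k+5$. We claim that a point $p$ in sufficiently many members of the class is rich or lies in $L$ members of one group.

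Suppose that neither holds. Then any $n$ members containing $p$ include at least $n/L$ of different scales. Take any set of members of different scales containing $p$. Each member $v$ of this set, except the smallest one and the largest one of each type, has a demand $(p,w)$ with $w$ in the set. As $p$ is not rich, all but a bounded number of these members satisfy $p\notin T(v)$.

By Lemma \ref{lem:demand}(ii), we obtain many members $w'\ni p$ whose nearest vertices are at distances $\Theta(r_v)$ from $p$. They are distinct, because the members $v$ have different scales. Since $r_v\ge\rho(p)/\varepsilon$, all their vertices are farther from $p$ than the bound in Lemma \ref{lem:demand}(i). Apply the previous paragraph to these new members. One of them, $v$, has a demand $(p,w)$ with $p\notin T(v)$ and with $w$ also among them. This contradicts Lemma \ref{lem:demand}(i) and proves the claim.

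For each $j$, apply Theorem \ref{thm:oct} to the chosen triangles of the form $T_j(v)$. This splits the class into three subfamilies, each of which covers all rich points. Shrink them to minimal such subfamilies $\A_1,\A_2,\A_3$. Every member of $\A_i$ then has a point in no other member of $\A_i$. As in the Union Lemma of \cite{DP3}, we forbid color $i$ on $\A_i$. In each group $X$, color $X\cap\A_i$ by Lemma \ref{lem:own} with the two colors other than $i$, and color the rest of $X$ by Corollary \ref{cor:stabbed}.

A rich point lies in a member of each $\A_i$, so it is covered by two colors. A point in $L$ members of a group $X$ lies in $7k$ members of some $X\cap\A_i$ or in five members of the rest of $X$, so it is also covered by two colors.
\end{proof}

\section{Pseudo-disks that need four colors wrt.\ points}\label{sec:counter}

The abstract hypergraphs in this section are known: they are the tree hypergraph of Pach, Tardos and T\'oth \cite{PTT} and its iterated version from \cite{AKP,DP4}. What we add is a realization of the iterated one with pseudo-disks as vertices. It rests on a realization of the tree hypergraph in which every member is outer. We call a point monochromatic if all members containing it have the same color.

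\begin{lemma}\label{lem:gadget}
For every $m$ there is a finite family $\G$ of pseudo-disks, all of them outer, with finitely many marked points, each in exactly $m$ members, such that in every $2$-coloring of $\G$ some marked point is monochromatic.
\end{lemma}

\begin{proof}
We construct families $\G_1,\dots,\G_m$ in which all members are outer. The family $\G_k$ has a distinguished member, its root, and two kinds of marked points. A \emph{path point} lies in exactly $k$ members, including the root. A \emph{sibling point} lies in exactly $m$ members, not including the root. Every $2$-coloring will have a monochromatic marked point, so we can take $\G=\G_m$. The family $\G_1$ is one disk with one path point.

To construct $\G_{k+1}$, take $m$ copies of $\G_k$, with roots $R_1,\dots,R_m$. Since $R_i$ is outer, a homeomorphism of the plane moves the $i$th copy into $(i-\frac12,i+\frac12)\times(-1,0]$ so that only $R_i$ meets the $x$-axis, and does so in a segment centered at $(i,0)$. The new root is
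\[
R=R_1\cup\dots\cup R_m\cup\bigl([0,m+1]\times[0,1]\bigr).
\]
Replace $R_i$ by the union $S_i$ of three pieces: a slightly shrunken copy of $R_i$ inside the interior of $R_i$, the disk $D((i,m+2),m)$, and a thin strip along the line $x=i$ that joins the two. Keep all marked points, and add a common interior point of the $m$ disks as a sibling point.

The boundary of $S_i$ crosses that of $R$ twice, on the line $y=1$. It crosses the boundary of each other $S_j$ twice, where the two circles meet. Any other member of the $i$th copy crosses $R$ and $S_i$ just as it crossed $R_i$. So we have a family of pseudo-disks. The root is outer at the left side of the rectangle, and $S_i$ is outer at the top of its disk. All other members can still be reached from infinity within the lower half-plane.

Consider a $2$-coloring. If no $S_i$ has the color of $R$, then the new sibling point is monochromatic. Otherwise, let $S_i$ have the color of $R$. By induction, the $i$th copy has a monochromatic sibling point, which is outside $R$, or a monochromatic path point, which has the color of $R$.
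\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
A \emph{$k$-port} of a family is a simple arc that starts outside all members, crosses the boundaries of exactly $k$ members, once each, and meets no other member. Its endpoint lies in exactly these $k$ members. For $k=0,\dots,m$ we construct a family $\B_k$ of pseudo-disks with pairwise disjoint $k$-ports and with marked points off the ports, each in exactly $m$ members. In every coloring with red, green and blue, either a marked point will be monochromatic, or all $k$ members met by some port will be red. Then $\B_m$ is the required family.

Let $\B_0$ be empty, with a single port. To obtain $\B_{k+1}$, we work in thin disjoint neighborhoods of the ports of $\B_k$ that avoid the marked points. Up to a homeomorphism, such a neighborhood is a rectangle $[-1,k+3]\times[0,1]$ in which the $k$ members appear as the sets $x\ge1,\dots,x\ge k$.

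Place a copy of $\G$, with its marked points, in the part $x<0$. Since all its members are outer, we can extend them by pairwise disjoint thin fingers that lead through the outer face of the copy to the line $x=0$, and then run horizontally to $x=k+2$. The fingers create no new crossings within the copy, and the boundary of each finger crosses each of the $k$ old boundaries twice. So we still have a family of pseudo-disks.

Replace the old port by one new port for each finger. This port starts at $x=1/2$ just above the finger, runs parallel to it until $x=k+1$, and then turns into it. It is a $(k+1)$-port.

Take a coloring of $\B_{k+1}$ with no monochromatic marked point. By induction, some port of $\B_k$ meets only red members of $\B_k$. By Lemma \ref{lem:gadget}, the copy of $\G$ placed at this port uses all three colors. The new port of one of its red members meets only red members.
\end{proof}

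\section{Discussion}\label{sec:discussion}

For large hyperedges, disks wrt.\ points need exactly three colors. Points wrt.\ disks and pseudo-disks wrt.\ points both need four. In particular, for large $m$ the hypergraph of Section \ref{sec:counter} has no realization with disks as vertices and points as hyperedges.

Theorem \ref{thm:main} does not cover all convex bodies. For strictly convex bodies we used that a narrow member is active only near one boundary point, and for polygons we used Theorem \ref{thm:oct}. Neither argument applies where a straight side meets a curved arc, as in a half-disk.

\begin{problem}
Does Theorem \ref{thm:main} hold for every planar convex body?
\end{problem}

The value of $m$ that our proof gives for disks is very large, and we have not tried to reduce it. For stabbed pseudo-disks the best value is $3$, $4$ or $5$, since they can realize $K_4$ \cite{dualabab}.

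\begin{problem}
What is the least $m$ for which $\I_m(\B,P)$ is $3$-colorable for every finite family $\B$ of disks? What is it for stabbed pseudo-disks?
\end{problem}

\end{document}
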